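\documentclass[a4paper,11pt,DIV=14,parskip=half-,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{step}{Step}
\newtheorem{case}{Case}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\calM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Morse Functions and Mean Convex Heegaard Tori\\ in Lens Spaces}
\author{Claude}
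\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buzano and Maillot proved that, for a metric of nonnegative Ricci curvature on the lens space $L(p,q)$, the moduli space of mean convex Heegaard tori has one path component if $q\equiv\pm1 \bmod p$ and two otherwise. We give an elementary proof which uses neither a geometric flow nor a gluing theorem. Instead, we smooth the distance to the surface and cancel the superfluous critical points of the resulting function by an explicit formula. The argument also yields their theorems on mean convex two-spheres and on Heegaard tori of nonnegative mean curvature.
\end{abstract}

\section{Introduction}

Geometric flows are the usual tool for showing that a moduli space defined by a curvature inequality is connected. For metrics of positive scalar curvature on three-manifolds, Ricci flow was used in this way by Marques~\cite{Mar12} and by Bamler-Kleiner~\cite{BK19}. The extrinsic counterpart concerns a closed surface $\Sigma$, a connected Riemannian three-manifold $(M,g)$, and the space
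\begin{equation*}
\calM_{H>0}(\Sigma,M):=\{\text{mean convex embeddings }\Sigma\hookrightarrow M\}/\Diff(\Sigma),
\end{equation*}
where \emph{mean convex} means that the mean curvature vector vanishes nowhere. Buzano, Haslhofer and Hershkovits~\cite{BHH21,BHH19} determined its path components for spheres and tori in $\RR^3$ by means of mean curvature flow with surgery. Buzano and Maillot~\cite{BM} carried the method over to curved ambient spaces and obtained the three theorems below. The purpose of this article is to give a simpler proof of them.

\begin{theo}[\cite{BM}]\label{theo.sphere}
If $(M,g)$ is complete and orientable with $\Ric_g\geq0$, then $\calM_{H>0}(\Sph^2,M)$ is path-connected.
\end{theo}

To state the results on tori, take coprime integers $p\geq 0$ and $q$, and integers $a,b$ with $aq-bp=1$. The \emph{lens space} $L(p,q)$ is the union of two copies $V_1,V_2$ of $\Sph^1\times D^2$, with boundaries identified by
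\begin{equation}\label{eq.lens}
\partial V_1\to\partial V_2,\qquad (u,v)\mapsto(u^av^p,u^bv^q).
\end{equation}
An embedded torus is \emph{Heegaard} if it divides $L(p,q)$ into two solid tori. Given a metric on $L(p,q)$, we write $\calM_{H>0}(p,q)$ for the moduli space of mean convex Heegaard tori, and $\calM_{H\geq0}(p,q)$ for that of Heegaard tori with $H\geq0$ for one of the two unit normals. The main theorem is the following.

\begin{theo}[\cite{BM}]\label{theo.mainone}
Let $g$ be a metric on $L(p,q)$ with $\Ric_g\geq0$. Then $\calM_{H>0}(p,q)$ has exactly one path component if $q\equiv\pm1\bmod p$, and exactly two otherwise.
\end{theo}

\begin{theo}[\cite{BM}]\label{theo.maintwo}
Let $p>0$ and let $g$ be a metric on $L(p,q)$ with $\Ric_g>0$. Then $\calM_{H\geq0}(p,q)$ is path-connected.
\end{theo}

The difficulty is to shrink a mean convex ball or solid torus, through mean convex domains, to a small ball or a thin tube. In~\cite{BM}, this rests on the existence and canonical neighbourhood theorems for the flow with surgery~\cite{HK17,HK19}, on the gluing and marble reduction theorems of~\cite{BHH21,BHH19}, and on a backwards induction over the surgery times. More recent ways of passing through the changes of topology~\cite{Sz26,BSW26} also depend on an analysis of the singularities of the flow. We use none of this. Our isotopy is given by sublevel sets, and the essential curvature computation is the short Lemma~\ref{lemma.pole}: along a gradient line, one can add a logarithmic pole to a two-convex function and keep its level sets mean convex.

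Several of the ideas have earlier sources. The functions we start from are those of Sha~\cite{Sha86} and Wu~\cite{Wu87}; see also Harvey-Lawson~\cite{HL13} and Gromov~\cite{Gr14}, who develop the analogy with plurisubharmonic functions. That mean convexity survives the attachment of thin handles goes back to Lawson-Michelsohn~\cite{LM84}. Our plan is modelled on the Morse-Smale theory of plurisubharmonic functions of Cieliebak-Eliashberg~\cite[Chapter~10]{CE12}, in which discs are surrounded by thin level sets and functions are patched by smoothed maxima, as in Richberg~\cite{Ri68}. The reduction of cancellation to lowering a function of one variable is taken from Laudenbach~\cite{La13}. What we add is a short mean convex cancellation theorem and its application to these moduli spaces.

\begin{rem}
Apart from textbook material, we quote two results, both of which are also used in~\cite{BM}. One is the topological uniqueness of Heegaard tori~\cite{Bo83,Wa68}. The other, needed only for Theorem~\ref{theo.maintwo}, is the existence of a minimal Heegaard torus~\cite{KMN}. Liu's classification~\cite{Liu} of three-manifolds with $\Ric_g\geq 0$, which enters the original proof of Theorem~\ref{theo.sphere}, is not needed.
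\end{rem}

The article is organised as follows. In Section~\ref{sec.functions}, we construct a two-convex Morse function on any mean convex domain, and deduce that mean convex spheres bound such domains. In Section~\ref{sec.cancel}, we prove the cancellation theorem. In Section~\ref{sec.reduce}, we apply it until a single minimum is left, and then read off the isotopy to a ball or a tube. The three theorems are deduced in Section~\ref{sec.proofs}, where the topological arguments follow~\cite{BM}.

\section{Two-convex functions on mean convex domains}\label{sec.functions}

From now on, $(M,g)$ is a complete, connected, orientable three-manifold with $\Ric_g\geq0$. By a \emph{domain} we mean a compact, connected, three-dimensional submanifold $K$ with smooth nonempty boundary. It is \emph{mean convex} if the mean curvature vector of $\partial K$ points strictly inwards. A \emph{mean convex isotopy} is a smooth one-parameter family of such domains.

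\begin{defi}
A smooth function $f$ is \emph{two-convex} if $\tr_P\nabla^2f>0$ for every tangent two-plane $P$. It is \emph{mean convex} if this holds for every two-plane $P\subset\ker df$. A function on a domain $K$ is \emph{admissible} if it is a two-convex Morse function, is constant on $\partial K$, and has strictly outward pointing gradient there.
\end{defi}

At a regular point, $f$ is mean convex precisely when its sublevel set has mean convex boundary there. On a compact set, both convexity conditions survive $C^2$-small changes of $f$. Moreover,
\begin{equation*}
\nabla^2e^{\lambda f}=\lambda e^{\lambda f}\,(\nabla^2f+\lambda\,df\otimes df).
\end{equation*}
By compactness of the bundle of two-planes, it follows that if $f$ is mean convex on a compact set, then $e^{\lambda f}$ is two-convex there for all large $\lambda$.

We use the regularised maximum in the following form.

\begin{lemma}[Smoothing a maximum]\label{lemma.max}
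Let $w_1,\dots,w_n:K\to[-\infty,\infty)$ be upper semicontinuous, with $w=\max_iw_i$ finite. Suppose that each $w_i$ is smooth and mean convex near $E_i=\{w_i=w\}$. Then the sets $E_i$ are compact, and for all sufficiently small open neighbourhoods $U_i\supset E_i$ there are $\lambda>0$ and a two-convex function $f$ on $K$ such that:
\begin{enumerate}
\item At each point $x$, $df$ is a combination of those $dw_i$ for which $x\in U_i$, with nonnegative coefficients that are not all zero.
\item Near a point that lies in $U_i$ and in no other $U_j$, we have $f=e^{\lambda w_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $w$ is upper semicontinuous and is touched from below at every point by a smooth function. Hence it is continuous and the $E_i$ are compact. Choose $\lambda$ so that $v_i=e^{\lambda w_i}$ is two-convex on $U_i$, and then $\delta>0$ so that $v_i<e^{\lambda w}-2\delta$ on $K\setminus U_i$, for every $i$.

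Let $\mu$ be the convolution of $\max:\RR^n\to\RR$ with a smooth even probability density supported in $[-\delta,\delta]^n$. It is convex, with $\partial_i\mu\geq0$ and $\sum_i\partial_i\mu=1$. Variables that are more than $2\delta$ below the largest one can be omitted from $\mu$, and if only one variable remains, then $\mu$ equals it. Thus, near any point $x$, the function $f=\mu(v_1,\dots,v_n)$ involves only the $v_i$ with $x\in U_i$. It is therefore smooth and has both properties. It is two-convex because $\nabla^2f\geq\sum_i\partial_i\mu\,\nabla^2v_i$.
\end{proof}

The next result is essentially due to Sha~\cite{Sha86} and Wu~\cite{Wu87}. We include a proof.

\begin{prop}\label{prop.admissible}
Every mean convex domain $K$ carries an admissible function.
\end{prop}

\begin{proof}
Let $d$ be the distance to $\partial K$. Given $x\in\Int K$, let $\sigma:[0,\ell]\to K$ be a shortest unit speed geodesic from $\partial K$ to $x$. Take Fermi coordinates $(n,t)\in\RR^2\times\RR$ along $\sigma$ with respect to a parallel frame. For $y$ near $x$, let $b(y)$ be the length of the $t$-coordinate line from $\partial K$ to $y$. Then $b$ is smooth, $b\geq d$, and $b(x)=d(x)$. The first and second variation formulas give $\nabla b(x)=\sigma'(\ell)$ and
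\begin{equation*}
\tr_{\sigma'(\ell)^\perp}\nabla^2b=-H(\sigma(0))-\int_0^\ell\Ric_g(\sigma',\sigma')\,dt<0 .
\end{equation*}
Hence $-b$ is mean convex on a small closed ball $\bar B_\varrho(x)\subset\Int K$. For small $\eta>0$, so is
\begin{equation*}
w_x=-b+\eta\,\big(\varrho^2-2\dist(x,\cdot)^2\big).
\end{equation*}
We have $w_x>-d$ at $x$, and $w_x<-d$ on the boundary of the ball.

Similarly, for small $\delta>0$ the function $w_0=\delta-2d$ is smooth and mean convex on the collar $\{d\leq2\delta\}$. It is larger than $-d$ where $d<\delta$, and smaller where $d=2\delta$. Extend all these functions by $-\infty$, and cover $\{d\geq\delta\}$ by finitely many of the open sets $\{w_x>-d\}$. The maximum of $w_0$ and these $w_x$ exceeds $-d$ everywhere, so no function attains it at a point where it jumps to $-\infty$. Lemma~\ref{lemma.max} yields a two-convex function equal to $e^{\lambda w_0}$ near $\partial K$. A small perturbation in the interior makes it Morse.
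\end{proof}

The Hessian of an admissible function has at most one nonpositive eigenvalue. Every critical point is therefore a (local) \emph{minimum} or a \emph{saddle} of index one. Thus a mean convex domain $K$ is a handlebody. In particular, $\partial K$ is connected, and
\begin{equation}\label{eq.euler}
\#\{\text{minima}\}-\#\{\text{saddles}\}=1-\operatorname{genus}(\partial K).
\end{equation}

\begin{prop}\label{prop.bound}
Every mean convex embedded two-sphere in $M$ is the boundary of a mean convex domain.
\end{prop}

\begin{proof}
Lift the sphere to a sphere $\Sigma$ in the universal cover, where it separates. Let $K$ be the closure of the side into which the mean curvature vector points. Along a shortest geodesic of length $\ell$ from $\Sigma$ to a point of $\Int K$, apply the second variation formula to $(1-t/\ell)e_i$, where $e_1,e_2$ is a parallel orthonormal normal frame. This gives $0\leq2/\ell-\min_\Sigma H$. Hence $K$ is compact, and so it is a mean convex domain.

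Let $\tau$ be a nontrivial deck transformation, so that $\tau\Sigma\cap\Sigma=\emptyset$. A component of $K\cap\tau K$ would be a mean convex domain with boundary in $\Sigma\cup\tau\Sigma$. This boundary is connected, so the component would be $K$ or $\tau K$. One of these would then lie in the interior of the other, although their volumes are equal. Thus $K\cap\tau K=\emptyset$, and $K$ projects injectively to $M$.
\end{proof}

\section{Mean convex cancellation of critical points}\label{sec.cancel}

In this section, $f$ is an admissible function on a domain $K$.

\begin{defi}
An \emph{axis} of $f$ is a smoothly embedded compact arc or closed curve $\gamma\subset\Int K$ with the following properties:
\begin{enumerate}
\item Along $\gamma$, the gradient $\nabla f$ is tangent to $\gamma$.
\item At every critical point of $f$ on $\gamma$, the restriction of $\nabla^2f$ to the normal plane of $\gamma$ is a positive multiple of the metric.
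\end{enumerate}
\end{defi}

Around an axis we use cylindrical Fermi coordinates $(r,\theta,z)$, where $z$ is arclength along $\gamma$ and $r$ is the normal distance. We write $h(z)=f(\gamma(z))$ and $T_\varrho=\{r\leq\varrho\}$. If $\gamma$ is an arc, then $T_\varrho$ is a solid cylinder ending in two normal discs. The goal of this section is the following result.

\begin{theo}[Cancellation]\label{theo.cancel}
Let $\gamma:[0,\ell]\to\Int K$ be an arc which is an axis of $f$. Assume that $h'(0)>0$, $h'(\ell)>0$, and $h(z)>h(0)$ for all $z>0$. Then there is an admissible function on $K$ whose critical points are exactly the critical points of $f$ that do not lie on $\gamma$.
\end{theo}

The idea is to push $f$ down to $-\infty$ along $\gamma$, and then to take the maximum with a function that increases along $\gamma$. For the first operation we use
\begin{equation*}
\psi(r)=\log r+\sqrt r,\qquad 0<r\leq\tfrac14 .
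\end{equation*}
It satisfies
\begin{equation}\label{eq.psi}
\psi<0,\qquad \frac1r\leq\psi'\leq\frac2r,\qquad \psi''<0,\qquad \psi''+\frac{\psi'}{r}=\frac{1}{4r^{3/2}} .
\end{equation}

\begin{lemma}[Adding a pole]\label{lemma.pole}
For every axis $\gamma$ there is $\varrho>0$ such that, for all $\eps\geq0$, the function $f+\eps\psi(r)$ is mean convex and has no critical points on $T_\varrho\setminus\gamma$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theo.cancel} (assuming Lemma~\ref{lemma.pole})]
By the hypotheses on $h$, there is a smooth function $\tilde h\leq h$ with $\tilde h'>0$ that agrees with $h$ near $0$ and $\ell$. Indeed, one leaves $h$ just after $0$, increases very slowly, and rejoins $h$ just before $\ell$. Put $u=h-\tilde h\geq0$. At a zero of $u$ we have $u'=0$, and hence $h'>0$. We can therefore fix $c>0$ such that $h'>0$ on $\{u\leq c\}$ and $\tilde h'>2c$ everywhere.

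Consider $G_0=f-u(z)$. At a point of $\gamma$ we have $dG_0=\tilde h'\,dz$, whose kernel is the normal plane. On this plane $\nabla^2G_0=\nabla^2f$, because $z$ is constant along normal geodesics. So $G_0$ is mean convex near $\gamma$. Fix a tube $T=T_\varrho\subset\Int K$ so thin that Lemma~\ref{lemma.pole} applies and that, on $T$,
\begin{equation}\label{eq.tube}
G_0\text{ is mean convex},\qquad \partial_zG_0>2c,\qquad |\partial_rG_0|<c,\qquad \partial_zf>0\ \text{ where }u(z)\leq c .
\end{equation}

Choose a smooth function $\chi:K\to[0,1]$, supported in $\Int T$ and equal to $1$ on an open neighbourhood $U$ of $\gamma(\supp u)$. Choose a smooth function $\zeta:K\to[-1,1]$, equal to $1$ on $\supp\chi$ and to $-1$ outside $\Int T$. For small $\eps>0$, define
\begin{equation}\label{eq.FG}
F=f+\eps\chi\psi(r)\quad\text{on }K,\qquad\qquad G=f-u(z)+\eps\zeta\quad\text{on }T .
\end{equation}
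Here $F=f$ where $\chi=0$, $F=-\infty$ on $\gamma\cap\{\chi>0\}$, and $G=-\infty$ outside $T$. Both functions are upper semicontinuous, and their maximum is finite. Set $E_F=\{F\geq G\}$ and $E_G=\{G\geq F\}$. Since $G<f=F$ on $\partial T$, we have $E_G\subset\Int T$. For small $\eps$, \eqref{eq.tube} shows that $G$ is mean convex on $T$, with $\partial_zG>0$ on $T$ and $(\partial_z+\partial_r)G>0$ on $T\setminus\gamma$.

\begin{claim}\label{claim.one}
For small $\eps$, $F$ is smooth and mean convex near $E_F$, and $dF\neq0$ on $E_F\cap T$.
\end{claim}

The compact set
\begin{equation*}
C=\{\zeta\leq0\}\cup\{x\in T\setminus U: z(x)\in\supp u\}
\end{equation*}
does not depend on $\eps$ and is disjoint from $\gamma\cap\supp\chi$. Outside $U\cup C$ we have $\zeta>0$ and $u=0$, so that $G>f\geq F$. Therefore
\begin{equation}\label{eq.EF}
E_F\subset(U\setminus\gamma)\cup C .
\end{equation}
On $U\setminus\gamma$, the claim is Lemma~\ref{lemma.pole}. Near $C$, the function $\chi\psi$ is smooth, so $F\to f$ in $C^2$ there as $\eps\to0$. Now $f$ is two-convex, and it has no critical points on $C\cap T$, because its critical points in $T$ lie on $\gamma(\supp u)$. The claim follows.

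\begin{claim}\label{claim.two}
For small $\eps$, at each point of $E_F\cap E_G$ there is a vector on which both $dF$ and $dG$ are positive.
\end{claim}

If $u(z)\leq c$, take $\partial_z$. Indeed, $\partial_zF=\partial_zf$ on $U\setminus\gamma$ and $\partial_zF=\partial_zf+O(\eps)$ on $C\cap T$, so $\partial_zF>0$ by \eqref{eq.tube} and \eqref{eq.EF}.

If $u(z)>c$, take $\partial_z+\partial_r$. The equation $F=G$ gives
\begin{equation*}
\eps\log r\leq\eps\chi\psi=-u+\eps\zeta\leq-c/2,
\end{equation*}
so $0<r\leq e^{-c/(2\eps)}$. For small $\eps$ the point therefore lies in $U$, and
\begin{equation*}
(\partial_z+\partial_r)F\geq(\partial_z+\partial_r)f+\eps e^{c/(2\eps)}>0 .
\end{equation*}
This proves the claim.

Fix such an $\eps$. By Claim~\ref{claim.one}, Lemma~\ref{lemma.max} applies to $F$ and $G$. Take the neighbourhoods $U_F$ and $U_G$ so small that $U_G\subset\Int T$, that $dF\neq0$ on $U_F\cap T$, and that the conclusion of Claim~\ref{claim.two} holds on $U_F\cap U_G$. The resulting two-convex function has no critical points in $T$, by the first property in the lemma. By the second, it equals $e^{\lambda f}$ near $K\setminus\Int T$. It is the required function.
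\end{proof}

We now supply the computation.

\begin{proof}[Proof of Lemma~\ref{lemma.pole}]
All constants below are independent of $\eps$, and $r$ is small. Along $\gamma$ we have $\nabla f=h'\gamma'$. So the zeros of $h'$ are the critical points of $f$ on $\gamma$. They are simple, since $h''$ is an eigenvalue of $\nabla^2f$ there. For a normal vector $n$ at $\gamma(z)$ of length $r$, Taylor's formula reads
\begin{equation*}
f(\exp n)=h(z)+\tfrac12A_z(n,n)+O(r^3),
\end{equation*}
where $A_z$ is the restriction of $\nabla^2f$ to the normal plane. The trace-free part of $A_z$ vanishes at the zeros of $h'$, so it is $O(|h'|)$. With $e=\partial_\theta/|\partial_\theta|$, we obtain
\begin{equation}\label{eq.angular}
|df(e)|\leq Cr\,(r+|h'|).
\end{equation}

Let $F=f+\eps\psi(r)$. Then $\partial_zF=h'+O(r^2)$. For $z$ in a fixed neighbourhood of the zeros of $h'$, the form $A_z$ is uniformly positive definite, so $\partial_rF\geq\partial_rf\geq r/C$. For all other $z$, $|h'|$ is bounded away from zero. In both cases,
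\begin{equation}\label{eq.gradient}
|\nabla F|\geq(r+|h'|)/C .
\end{equation}
In particular, $F$ has no critical points. Since $dF(e)=df(e)$, the estimates \eqref{eq.angular} and \eqref{eq.gradient} show that $\nu=\nabla F/|\nabla F|$ satisfies $|\langle\nu,e\rangle|\leq Cr$.

In Cartesian Fermi coordinates, the metric is $\delta_{ij}+O(r)$ and the Christoffel symbols are bounded. Hence
\begin{equation}\label{eq.hessr}
\nabla^2r=\frac1r\,e^\flat\otimes e^\flat+O(1).
\end{equation}
For $P=\nu^\perp$, we conclude from \eqref{eq.psi} that
\begin{align*}
\tr_P\nabla^2\psi(r)&=\psi''\,\big(1-\langle\nu,\nabla r\rangle^2\big)+\frac{\psi'}{r}\,\big(1-\langle\nu,e\rangle^2\big)+O(\psi')\\
&\geq\psi''+\frac{\psi'}r-C\psi'\;\geq\;\frac1{4r^{3/2}}-\frac{2C}{r}.
\end{align*}
This is positive for small $r$. As $f$ is two-convex, $\tr_P\nabla^2F>0$.
\end{proof}

\section{Shrinking to a small ball or a thin tube}\label{sec.reduce}

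For a smoothly embedded closed curve $\gamma$, let $N_r(\gamma)$ be its closed $r$-neighbourhood. It is mean convex for small $r$ by \eqref{eq.hessr}, which holds around any smooth curve. This section is devoted to the following theorem.

\begin{theo}\label{theo.isotopy}
Let $K$ be a mean convex domain. If $\partial K$ is a sphere, then $K$ is mean convex isotopic to all sufficiently small geodesic balls around some point. If $\partial K$ is a torus, then there is a smoothly embedded closed curve $\gamma$ such that $K$ is mean convex isotopic to $N_r(\gamma)$ for all sufficiently small $r$.
\end{theo}

In order to find axes, we adjust an admissible function in two ways: near its critical points, and near an arc of a gradient line.

\begin{lemma}[Normal form]\label{lemma.normal}
An admissible function can be replaced by an admissible function $f$ with the same critical points, values and indices, such that in suitable geodesic normal coordinates around each critical point
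\begin{equation}\label{eq.normal}
f=f(0)+x_1^2+x_2^2+\kappa x_3^2 ,
\end{equation}
where $\kappa=1$ at a minimum and $\kappa=-\frac12$ at a saddle.
\end{lemma}

\begin{proof}
Let $f_0$ be the given function. Choose normal coordinates in which its Hessian $A$ at the critical point is diagonal, with the smallest eigenvalue last. Let $Q$ be the right hand side of \eqref{eq.normal}, with $Q(0)=f_0(0)$, and let $B=\operatorname{diag}(2,2,2\kappa)$. The matrices $A_t=(1-t)A+tB$, $t\in[0,1]$, are all invertible and have positive trace on every two-plane.

Fix a smooth function $\phi:\RR\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For small $\eta>0$, put $\chi(x)=\phi(\eta\log|x|)$ and $f=f_0+\chi\,(Q-f_0)$. On the support of $\chi$ we have $|x|\leq\eta$ and $|x||\nabla\chi|+|x|^2|\nabla^2\chi|=O(\eta)$. Therefore, on this support,
\begin{equation*}
\nabla f=A_{\chi(x)}\,x+O(\eta|x|),\qquad \nabla^2f=A_{\chi(x)}+O(\eta).
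\end{equation*}
For small $\eta$, the function $f$ is thus two-convex and has no new critical points.
\end{proof}

We call the two gradient lines descending from a saddle its \emph{branches}. If \eqref{eq.normal} holds, the Gauss lemma shows that the branches start out as the two halves of the $x_3$-axis, and that the gradient lines near a minimum are the geodesic rays. The second condition in the definition of an axis then holds for any smooth curve tangent to $\nabla f$.

Next, we describe how to \emph{divert} a gradient line. Let $\beta_0\subset\Int K$ be a compact arc of a nonconstant gradient line. Fix a cutoff function $\phi$ that equals $1$ near $0$ and has small support. Let $\beta$ be an arc that is $C^\infty$-close to $\beta_0$ and is tangent to $\nabla f$ on its first and last thirds. For short vectors $n\perp\beta'(t)$, set
\begin{equation}\label{eq.divert}
f_\beta(\exp_{\beta(t)}n)=f(\exp_{\beta(t)}n)-\phi(|n|)\,\big\langle\nabla f(\beta(t)),n\big\rangle ,
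\end{equation}
and let $f_\beta=f$ elsewhere. The correction is supported near the middle third of $\beta$. By construction, the normal derivatives of $f_\beta$ vanish along $\beta$. The function $f_\beta$ depends continuously on $\beta$ and on the metric in the $C^\infty$-topology, and $f_{\beta_0}=f$. So if $\beta$ is close enough to $\beta_0$, then $f_\beta$ is admissible, has the same critical points as $f$, and has $\beta$ as an arc of a gradient line.

\begin{proof}[Proof of Theorem~\ref{theo.isotopy}]
By Proposition~\ref{prop.admissible}, we can choose an admissible function $f$ on $K$ with as few critical points as possible. After a small perturbation its critical values are distinct, and by Lemma~\ref{lemma.normal} we may assume \eqref{eq.normal}.

\begin{step}
The function $f$ has only one minimum.
\end{step}

Suppose not. As $K$ is connected, there is a saddle $s$ whose branches lie in different components of $\{f<f(s)\}$. Choose $t_0<t_1<f(s)$ such that $[t_0,f(s))$ contains no critical value. The points of the surface $\{f=t_0\}$ that descend to a saddle lie on countably many curves, so the points that descend to a minimum are dense in it. Using \eqref{eq.divert} inside $\{t_0<f<t_1\}$, we divert each branch onto a nearby gradient line that ends at a minimum. The two minima $m,m'$ so obtained are distinct, say with $f(m')<f(m)$.

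Let $\gamma$ be the following arc. It starts on the branch ending at $m'$, at a point where $f<f(m)$. It ascends to $s$, descends the other branch to $m$, and continues for a short time along the opposite ray. This is an axis satisfying the hypotheses of Theorem~\ref{theo.cancel}. We can thus remove $s$ and $m$, contrary to the choice of $f$.

From now on, $m$ denotes the unique minimum. If $\partial K$ is a sphere, then by \eqref{eq.euler} there is no other critical point. The sublevel sets of $f$ then form a mean convex isotopy from $K$ to small geodesic balls around $m$, and we are done. Assume therefore that $\partial K$ is a torus. Then there is exactly one saddle, and both of its branches end at $m$.

\begin{step}
We can arrange that both critical points lie on a closed axis.
\end{step}

The branches reach $m$ along two rays that enclose an angle $\alpha_0\in(0,\pi]$. We must make this angle equal to $\pi$. Consider the function $|x|^2$ on the Euclidean annulus $\{1\leq|x|\leq2\}$, and the arcs
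\begin{equation*}
\beta_\alpha(t)=t\,\big(\cos(\alpha\omega(t)),\,\sin(\alpha\omega(t)),\,0\big),\qquad t\in[1,2],
\end{equation*}
where $\omega$ is smooth, $\omega=1$ on $[1,\frac43]$, and $\omega=0$ on $[\frac53,2]$. Fix the cutoff in \eqref{eq.divert} so that, for small $\alpha$, the correction is supported in the open annulus and within angle $\alpha_0/2$ of $\beta_0$. By continuity, there is $\alpha_1>0$ with the following property. For $0\leq\alpha\leq\alpha_1$, and for every metric close enough to the Euclidean one for which the rays are gradient lines of $|x|^2$, the diverted function is two-convex, has no critical points in the annulus, and has its correction supported as just described.

This applies to the rescaled metrics $g_{ij}(\delta x)$, in any system of normal coordinates at $m$, for all small $\delta$. Scaling back, we can modify $f$ in $\{\delta<|x|<2\delta\}$ so as to turn one branch directly away from the other by any angle up to $\alpha_1$, without affecting the other branch. Since $\alpha_1$ does not depend on $\delta$, finitely many such modifications in successively smaller annuli make the two rays opposite. The branches and the two critical points now form a smooth closed curve $\gamma$, which is an axis.

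\begin{step}
The domain $K$ is mean convex isotopic to thin tubes around $\gamma$.
\end{step}

Take $T_\varrho\subset\Int K$ as in Lemma~\ref{lemma.pole}, and a cutoff function $\chi$ supported in $\Int T_\varrho$ and equal to $1$ on $T_{\varrho/2}$. For small $\eps>0$, the function $F=f+\eps\chi\psi(r)$ is mean convex and has no critical points on $K\setminus\gamma$. On $T_{\varrho/2}$ this is the lemma, and elsewhere $F$ is a $C^2$-small perturbation of $f$. Moreover, $F=f$ near $\partial K$ and $F\to-\infty$ at $\gamma$. The sublevel sets of $F$, with $\gamma$ included, therefore form a mean convex isotopy starting at $K$.

For very negative $t$, the sets
\begin{equation*}
K_\tau=\{x\in T_{\varrho/2}:\ \tau f+\eps\psi(r)\leq t\},\qquad\tau\in[0,1],
\end{equation*}
lie in the interior of $T_{\varrho/2}$. Here $K_1=\{F\leq t\}$, and $K_0=N_r(\gamma)$ with $\eps\psi(r)=t$. For $\tau>0$, Lemma~\ref{lemma.pole} with $\eps/\tau$ in place of $\eps$ shows that $\partial K_\tau$ is a regular level set and is mean convex. For $\tau=0$, the same holds by \eqref{eq.hessr}. So the family $K_\tau$ completes the isotopy.
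\end{proof}

\section{Proofs of the three theorems}\label{sec.proofs}

\begin{proof}[Proof of Theorem~\ref{theo.sphere}]
By Proposition~\ref{prop.bound} and Theorem~\ref{theo.isotopy}, each mean convex sphere can be joined in $\calM_{H>0}(\Sph^2,M)$ to all small geodesic spheres around some point. Given two such points, connect them by a path. Geodesic spheres of a fixed small radius centred on this path are mean convex, and they provide the remaining part of the isotopy.
\end{proof}

For the other two theorems, let $\gamma_k$ be the core $\Sph^1\times\{0\}$ of the solid torus $V_k\subset L(p,q)$. Recall that the core of a solid torus is well defined up to isotopy and orientation. We use the following topological theorem of Bonahon~\cite[Th\'eor\`eme~1]{Bo83} (see Waldhausen~\cite{Wa68} for $\Sph^3$ and $\Sph^1\times\Sph^2$): \emph{every Heegaard torus in $L(p,q)$ is ambient isotopic to $\partial V_1$.}

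\begin{proof}[Proof of Theorem~\ref{theo.mainone}]
Along a smooth isotopy of embedded closed curves, \eqref{eq.hessr} holds uniformly. Hence sufficiently thin tubes around isotopic curves are mean convex isotopic. Note also that a torus isotopic to a Heegaard torus is Heegaard, by isotopy extension. In particular, for small $r$ the tori $\Sigma_k=\partial N_r(\gamma_k)$, $k=1,2$, belong to $\calM_{H>0}(p,q)$.

Let $\Sigma$ be any mean convex Heegaard torus, and let $V$ be the solid torus into which its mean curvature vector points. By Theorem~\ref{theo.isotopy}, $V$ is mean convex isotopic to thin tubes around a closed curve $\gamma$. By Bonahon's theorem, $V$ is ambient isotopic to some $V_k$, and so $\gamma$ is isotopic to $\gamma_k$. It follows that $\Sigma$ lies in the path component of $\Sigma_1$ or of $\Sigma_2$. We have to decide when these components coincide. Recall that $aq\equiv1\bmod p$ in \eqref{eq.lens}.

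\begin{case}
$q\equiv\pm1\bmod p$.
\end{case}

Then $a+jp=\pm1$ for some integer $j$. The map \eqref{eq.lens} identifies the curve $u\mapsto(u,u^j)$ on $\partial V_1$ with the curve $u\mapsto(u^{\pm1},u^{b+jq})$ on $\partial V_2$. Shrinking the second coordinate in $V_1$, respectively in $V_2$, isotopes this curve to $\gamma_1$, respectively to $\gamma_2$. Hence $\Sigma_1$ and $\Sigma_2$ lie in the same path component.

\begin{case}
$q\not\equiv\pm1\bmod p$.
\end{case}

Assign to $\Sigma$ the class of the core of $V$ in $\mathrm H_1(L(p,q);\ZZ)/\pm1$. This assignment is locally constant on $\calM_{H>0}(p,q)$, since a small deformation of $\Sigma$ moves its mean convex side by an ambient isotopy. By \eqref{eq.lens}, the group $\mathrm H_1(L(p,q);\ZZ)\cong\ZZ/p$ is generated by $[\gamma_2]$, and $[\gamma_1]=a[\gamma_2]$. As $a\not\equiv\pm1\bmod p$, the tori $\Sigma_1$ and $\Sigma_2$ are assigned different classes. They therefore lie in different path components.
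\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo.maintwo}]
Let $\Sigma$ be a Heegaard torus with mean curvature vector $H\nu$, where $\nu$ is a unit normal and $H\geq0$. Its parallel surfaces in the direction $\nu$ satisfy
\begin{equation*}
\partial_tH=|A|^2+\Ric_g(\nu,\nu)>0,
\end{equation*}
where $A$ is the second fundamental form. They are thus mean convex for small $t>0$, and every point of $\calM_{H\geq0}(p,q)$ can be joined to $\calM_{H>0}(p,q)$. If $q\equiv\pm1\bmod p$, Theorem~\ref{theo.mainone} finishes the proof.

Otherwise, $L(p,q)$ is not $\Sph^3$, so it has Heegaard genus one. By Ketover-Marques-Neves~\cite[Theorem~1.1]{KMN}, in a closed orientable three-manifold of positive Ricci curvature, every Heegaard surface of least genus is isotopic to an embedded minimal surface. After an ambient isotopy of the splitting, we may therefore assume that $\partial V_1$ is minimal. The argument above then applies to both of its normals. It joins $\partial V_1$ to two mean convex tori whose mean convex sides are isotopic to $V_1$ and to $V_2$. By Case~2 above, these tori represent both path components of $\calM_{H>0}(p,q)$. Hence $\calM_{H\geq0}(p,q)$ is path-connected.
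\end{proof}

\end{document}
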